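\documentclass{amsbook}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\newtheorem{introthm}{Theorem}
\newtheorem{prop}{Proposition}[chapter]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}\renewcommand{\SS}{\mathcal S}
\newcommand{\XX}{\mathcal X}\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}\newcommand{\LL}{\mathcal L}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Fr}{Fr}
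\DeclareMathOperator{\com}{com}\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Generators and Tate--Shafarevich groups for Jacobians of generalized Legendre curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian of $y^r=h(x)h(t/x)$ over $K=\F_q(t^{1/d})$, where $\F_q$ has characteristic $p$ and contains the $r$-th and $d$-th roots of unity. When $h=1+x$ and $r,d$ divide $p^\nu+1$, we give closed formulas for divisors that generate all of $J(K)$. For the same $h$ and arbitrary $r,d$ prime to $p$, we find the order of the torsion subgroup and determine the Tate--Shafarevich group as an abelian group. We also prove a class number formula for $h$ of higher degree. For example, let $h\in\F_Q[x]$ be irreducible of odd degree $n>1$, and take $r=2$, $d=Q+1$, $q=Q^2$. Then $J(K)$ has rank $nd-2$, explicit divisors and the torsion generate a subgroup $V$ of finite index, and $|\sha(J/K)|=[J(K):V]^2$.
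\end{abstract}

\maketitle

\chapter*{Introduction}

Jacobians over $\F_p(t)$ can have arbitrarily large rank. In examples of large rank it is much harder to write down generators of the Mordell--Weil group, or to determine the Tate--Shafarevich group.

Berger, Hall, Pannekoek, Park, Pries, Sharif, Silverberg, and Ulmer \cite{B} study these questions for the Jacobian $J$ of the generalized Legendre curve $y^r=x^{r-1}(x+1)(x+t)$ over $K_d=\F_p(\mu_d,t^{1/d})$. Their main theorem assumes that $d=p^\nu+1$ and $r\mid d$. It gives an explicit subgroup $V\subset J(K_d)$ of rank $(r-1)(d-2)$ with torsion of order $r^3$. The index of $V$ is a power of $p$, and $|\sha(J/K_d)|=[J(K_d):V]^2$.

We strengthen this theorem in three ways. We write down one more divisor whose conjugates, together with $V$, generate the whole Mordell--Weil group. We extend the class number formula to the curves $y^r=h(x)h(t/x)$. Finally, for the generalized Legendre curve, we compute the order of the torsion and the structure of $\sha$ for all $r$ and $d$ prime to $p$.

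\section*{Historical background}

The case $r=2$ of the theorem of \cite{B} is due to Ulmer \cite{U1}. Concei\c c\~ao, Hall, and Ulmer \cite{CHU} find the rank for $r=2$ and all $d$, and give points for $d=2(p^\nu-1)$. The underlying geometry is Berger's construction of surfaces dominated by products of curves \cite{Be}. In \cite{U2}, Ulmer uses it to relate Mordell--Weil groups to homomorphisms of Jacobians, and he obtains explicit points from graphs of Frobenius. We use both ideas throughout.

The closest earlier work is \cite{U3}. Following ideas of Shioda and Dummigan \cite{Du}, Ulmer uses crystalline cohomology to compute $J(K_d)/V$ and $\sha(J/K_d)$ as modules for $r=2$ and $d=p^\nu+1$. Both groups are non-trivial exactly when $\nu>2$. He also computes the part of $\sha[p^\infty]$ attached to balanced characters, and in \cite[\S9.4]{U3} he extends the method to higher genus. These results locate the missing points inside $V\otimes\Q$, but do not give equations for them. In \cite{U5}, the same method gives the growth rate of $\sha$ under constant field extensions.

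The curves $y^r=h(x)h(t/x)$ are studied by Ulmer and Voloch \cite{UV}. For $r=2$, $h\in\F_q[x]$ split of odd degree $n>1$, and $d=q^\nu+1$, the appendix of \cite{B} shows that the rank lies between $d-1$ and $n^2d$. Section~1.6 of \cite{B} asks for the exact rank in this family and for a relation between explicit points and $\sha$.

\section*{The main results}

Let $p$ be any prime, let $r\ge2$ and $d\ge1$ be prime to $p$, and put $e=\gcd(r,d)$ and $N=rd/e$. Let $k=\F_q$ contain $\mu_N$, and let $K=k(u)$ with $u^d=t$. Let $h\in k[x]$ be squarefree of degree $n$ prime to $r$, with $h(0)\ne0$. We consider the smooth projective curve
\[
C:\qquad y^r=h(x)h(t/x)
\]
of genus $n(r-1)$ over $K$, and its Jacobian $J$. For $h=1+x$, this is the generalized Legendre curve, written with $y$ in place of $y/x$.

The curve $C$ has one point $O_0$ over $x=0$ and one point $O_\infty$ over $x=\infty$. It has an involution $\iota(x,y)=(t/x,y)$. We identify a divisor $D$ with the class of $D-(\deg D)O_\infty$. The group $G=\mu_d\times\mu_r$ acts by $(\zeta,\eta)(x,u,y)=(x,\zeta u,\eta y)$, so $J(K)$ is a module over $R=\Z[G]$.

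Let $W$ be the ring of Witt vectors of $k$. The characters of $G$ are $\chi_{ij}(\zeta,\eta)=[\zeta]^i[\eta]^j$, where brackets denote Teichm\"uller lifts. Put
\[
S=\{\chi_{ij}: 0<i<d,\ 0<j<r,\ i/d+nj/r\notin\Z\}.
\]
When $n=1$, put $\epsilon(\chi_{ij})=1$ if $i/d+j/r<1$ and $\epsilon(\chi_{ij})=0$ otherwise. The letter $o$ runs over the orbits of $\chi\mapsto\chi^p$ on $S$, and $W_o$ is the ring of Witt vectors of $\F_{p^{|o|}}$.

Suppose that $Q=p^\nu$, that $r$ and $d$ divide $m=Q+1$, and that $h\in\F_Q[x]$. For $g=(\zeta,\eta)\in G$ and odd $j\ge1$, the equations
\[
\zeta x^{(Q^j+1)/d}=u,\qquad y=\eta\,h(x)^{(Q^j+1)/r}
\]
define a divisor $P_g^{(j)}$ on $C$. Write $P_g=P_g^{(1)}$. Let $V$ be the subgroup of $J(K)$ generated by the $P_g^{(j)}$, the $\iota P_g^{(j)}$, and $J(K)_\tor$. When $h=1+x$ and $d=m$, the $P_g$ are the points of \cite{B}, and $V$ is the subgroup considered there.

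To define the new divisor, take $h=1+x$. For $\chi\in S$ put
\[
w(\chi)=\min_{a\ge0}\ \sum_{b=a}^{a+\nu-1}\epsilon(\chi^{p^b}).
\]
This depends only on the orbit of $\chi$. For $g\in G$, let $\beta_g\in\{0,\dots,Q-1\}$ be the residue modulo $Q$ of $\sum_{\chi\in S}p^{\nu-w(\chi)}\chi(g)\in\Z_p$. Form the polynomial
\[
f(X,U,Y)=\prod_{g=(\zeta,\eta)\in G}\ \prod_{\omega:\ \zeta\omega^{m/d}=U}
\Bigl(Y(1+X)^{m/r}-\eta(1+\omega X)^{m/r}\Bigr)^{\beta_g}
\]
in $k[X,U,Y]$. Let $f^\flat$ be the sum of the terms of $f$ whose degree in $X$ is divisible by $Q$.

\begin{introthm}\label{thm:gen}
Let $h=1+x$, and let $r$ and $d$ be any divisors of $m=p^\nu+1$.
\begin{enumerate}
\item The function $a=f^\flat\bigl(x,\ u/x^{m/d},\ y/(1+x)^{m/r}\bigr)$ on $C$ is non-zero, and
\[
P^*=\frac1Q\Bigl(\sum_{g\in G}\beta_gP_g-\dv a\Bigr)
\]
is a divisor with integer coefficients.
\item The group $J(K)$ is generated by $O_0$, the point $O_1=(-1,0)$, the $P_g$, and the $G$-conjugates of $P^*$.
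\item $J(K)/V\cong\bigoplus_oW_o/p^{w(o)}$.
\end{enumerate}
\end{introthm}

Part (3) recovers the index computed in \cite{U3} for $d=m$. Apart from genus zero, the hypothesis covers exactly the cases in which the curve $v^r=1+z^d$ is supersingular \cite[Theorem~2.7]{BG}.

Next we let $h$ have higher degree. Let $s$ be the number of irreducible factors of $h$ over $k$. Let $c$ be the number of closed points of the $k$-scheme $h(x)=h(x')=0$, $u^d=xx'$. For $0\le i<d$ and $0<j<r$ put $a_{ij}=\lceil i/d+nj/r\rceil-1$, and read the indices modulo $d$ and $r$. Define
\[
\kappa=\sum_{i,j}\Bigl\lfloor\frac{(a_{ij}-a_{-i,-j})^2}2\Bigr\rfloor,
\qquad
\mathfrak t=\frac{|J(K)_\tor|}{r^2e\,(r/e)^{s-1}}.
\]
Note that $\kappa=0$ when $n=1$ or $r=2$.

\begin{introthm}\label{thm:cnf}
Suppose that $r$ and $d$ divide $Q+1$, that $h\in\F_Q[x]$, and that $k=\F_{Q^2}$.
\begin{enumerate}
\item We have $\rk J(K)\ge(r-1)(nd-1)-(e-1)$. Equality holds if and only if $V$ has finite index in $J(K)$.
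\item When equality holds,
\[
|\sha(J/K)|=[J(K):V]^2\;Q^\kappa\,r^{dn-c}\,\mathfrak t^2.
\]
\item Suppose that $h$ is irreducible over $\F_Q$ of odd degree, and that $n=1$ or $r$ is a prime power. Then equality holds in \textup{(1)}, the torsion subgroup has order $r^2e$, and
\[
|\sha(J/K)|=[J(K):V]^2\;Q^\kappa.
\]
\end{enumerate}
\end{introthm}

For the hyperelliptic family of \cite{B}, part (1) raises the lower bound on the rank from $d-1$ to $nd-2$. Part (3) answers the two questions of \cite[\S1.6]{B} for irreducible $h$: the rank is $nd-2$, and $|\sha(J/K)|=[J(K):V]^2$.

The last result has no congruence condition on $p$. Fix a generator $\zeta_N$ of $\mu_N$, and put $\sigma=(\zeta_N^{N/d},1)$ and $\tau=(1,\zeta_N^{N/r})$. Let $\Lambda$ be the quotient of $R$ by the common kernel of the characters in $S$. Write $\lambda\mapsto\bar\lambda$ for the involution induced by $g\mapsto g^{-1}$. For $h=1+x$, define elements of $R$ by
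\[
\theta=-\sum_{x\in k\setminus\{0,-1\}}\bigl(x^{(q-1)/d},\,(1+x)^{(q-1)/r}\bigr),
\qquad
\delta=(1-\sigma)(1-\tau)(1-\sigma^{-1}\tau^{-1}).
\]

For an orbit $o$ of size $l$, choose $\chi\in o$, put $\epsilon_j=\epsilon(\chi^{p^j})$, and form the cyclic sequence
\[
(1-\epsilon_0,\ \epsilon_0,\ 1-\epsilon_1,\ \epsilon_1,\ \dots,\ 1-\epsilon_{l-1},\ \epsilon_{l-1}).
\]
While more than two terms remain, choose a smallest term and record it. Then replace it and its two neighbors by one term, equal to the sum of the neighbors minus the chosen term. Let $b_1,\dots,b_{l-1}$ be the recorded numbers, and let $b\le b'$ be the last two terms. Put
\[
X_o=\begin{cases}
W/p^b&\text{if }b<b',\\[2pt]
(W_o/p^b)^{[k:\F_{p^l}]-1}\oplus\bigl(W_o/p^b(1-\chi(\theta)^2/q)\bigr)_\tor&\text{if }b=b'.
\end{cases}
\]

\begin{introthm}\label{thm:sha}
Let $h=1+x$, let $r$ and $d$ be prime to $p$, and let $k$ be any finite field containing $\mu_N$. Then $\rho=(\theta-\bar\theta)/\delta$ lies in $\Lambda$, and:
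\begin{enumerate}
\item $J(K)_\tor$ has order $r^2\gcd(r,d)$. The $R$-modules $J(K)/\tor$ and $\ker(\rho:\Lambda\to\Lambda)$ become isomorphic over $\Z_\ell$ for every prime $\ell$.
\item $\sha(J/K)[\ell^\infty]\cong(\Lambda/\rho\Lambda)[\ell^\infty]$ for every prime $\ell\ne p$.
\item $\sha(J/K)[p^\infty]\cong\bigoplus_o\bigl(W/p^{b_1}\oplus\dots\oplus W/p^{b_{l-1}}\oplus X_o\bigr)$.
\end{enumerate}
\end{introthm}

For example, take $r=d=3$ and $q=p\equiv1\pmod3$, and write $4p=L^2+27M^2$. Then $\chi(\theta)=(\pm L\pm3M\sqrt{-3})/2$ and $\chi(\delta)=\pm3\sqrt{-3}$. So this abelian surface has $\sha\cong(\Z/M\Z)^2$.

Two problems are not solved here. When $r$ and $d$ do not divide a common $p^\nu+1$, we give no formulas for generators of $J(K)$. When $n>1$, we do not compute the index $[J(K):V]$ itself.

\section*{Overview of the paper}

In Chapter~1, we compare $J(K)$ with the endomorphisms of an auxiliary Jacobian. We do this integrally, including at the primes dividing $rd$. Chapters~2, 3, and 4 prove Theorems~\ref{thm:gen}, \ref{thm:cnf}, and \ref{thm:sha}. Each depends only on Chapter~1.

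The idea in Chapter~2 is that, on a product of two curves, $f$ factors as a $Q$-th power in the first variable times a $Q$-th power in the second. Passing from $f$ to $f^\flat$ isolates one factor, up to a $Q$-th power.

\section*{Notation}

A bar over a variety or a class group denotes extension of scalars to $\bar k$. We regard characters of $G$ as taking values in $\Z[\mu_N]$, embedded in $W$, $\overline\Q_\ell$, or $\mathbb C$ as needed.

For a finitely generated group $L$ with a non-degenerate rational pairing, $\Delta(L)$ is the absolute value of the discriminant of $L/\tor$, divided by $|L_\tor|^2$. It is multiplicative in short exact sequences, if the quotient is identified rationally with the orthogonal complement of the subgroup. We write $\det^*$ for the product of the non-zero eigenvalues of an operator.

\chapter{The surface, torsion, and discriminants}

In this chapter, we assume that $h(0)$ and the leading coefficient of $h$ are $r$-th powers in $k$. This is so in all three theorems, because every element of $\F_Q$ is a $(Q+1)$-th power in $\F_{Q^2}$.

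\section{An auxiliary curve}

Let $\CC$ be the smooth projective curve $v^r=h(z^d)$ over $k$. Let $A$ be its Jacobian and $\pi$ the $q$-power Frobenius of $A$. The function $x=z^d$ makes $\CC$ a $G$-cover of the line. The inertia groups over $0$, the roots of $h$, and $\infty$ are $\langle\sigma\rangle$, $\langle\tau\rangle$, and $\langle\sigma\tau^n\rangle$, of orders $d$, $r$, and $N$. Thus $S$ consists of the characters that are non-trivial on all three. The points over $0$ and $\infty$ are $k$-rational.

For $\ell\ne p$, let $T=T_\ell A$. Let $T_\chi\subset T\otimes\overline\Q_\ell$ be the $\chi$-eigenspace, and let $n_\chi$ be its dimension. Then $n_\chi=n$ for $\chi\in S$, and $n_\chi=0$ if $\chi(\tau)=1$. The remaining $(r-1)+(e-1)$ characters have $n_\chi=n-1$; we call them \emph{special}. In particular,
\begin{equation}\label{eq:genus}
\sum_\chi n_\chi=(r-1)(nd-1)-(e-1),
\end{equation}
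and $R$ acts on $A$ through $R_1=R/(1+\tau+\dots+\tau^{r-1})$.

For a closed point $P$ of the line outside $\{0,\infty\}\cup\{h=0\}$, let $g_P\in G$ be its Frobenius element. Put
\[
\Theta(Z)=\prod_P(1-g_PZ^{\deg P})^{-1}\in R[[Z]].
\]
By Weil's theorem on $L$-functions of curves,
\begin{equation}\label{eq:Theta}
\chi(\Theta)=\begin{cases}\det(1-\pi Z\mid T_\chi)&\text{if }\chi\in S,\\
(1-Z)\det(1-\pi Z\mid T_\chi)&\text{if $\chi$ is special.}\end{cases}
\end{equation}

Now suppose that $h=1+x$. Then \eqref{eq:Theta} says that $\pi=\theta$ in $\End(A)$; compare \cite{Co}. We need two more facts in this case.

The first is Pham's theorem \cite{Ph}, \cite[\S12]{HM}. Let $\sigma$ and $\tau$ act on the complex affine curve $v^r=1+z^d$ through $\exp(2\pi i/d)$ and $\exp(2\pi i/r)$. Its first homology is generated over $R$ by one cycle $\gamma$, and $\sum_g(g\gamma\cdot\gamma)g=\pm\delta$. It follows that the homology of the projective curve is $\Lambda\gamma$. By specialization, $T$ is free of rank one over $\Lambda_\ell=\Lambda\otimes\Z_\ell$.

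Give $\Lambda$ the pairing $(\lambda,\mu)=|G|^{-1}\sum_{\chi\in S}\chi(\lambda\bar\mu)$. The intersection form on the projective curve is $\pm(\delta\lambda,\mu)$, and it is unimodular. Hence the dual lattice of $\Lambda$ is $\delta\Lambda$. The products over $\chi\in S$ of $|1-\chi(\sigma)|$, $|1-\chi(\tau)|$, and $|1-\chi(\sigma\tau)|$ are $d^{r-1}/e$, $r^{d-1}/e$, and $N^e/(rd)$. Therefore
\begin{equation}\label{eq:dLambda}
\Delta(\Lambda)^{-1}=[\Lambda:\delta\Lambda]=\mathfrak d,
\qquad\text{where }\mathfrak d=d^{r-2}r^{d-2}N^ee^{-2}.
\end{equation}
The equality $\Delta(\Lambda)=\mathfrak d^{-1}$ holds for every $n$, as one sees from the automorphism $\tau\mapsto\tau^n$ of $G$.

The second fact concerns $\mathbb M=H^1_{\rm cris}(\CC/W)$. It has a basis of eigenvectors $e_\chi$ with $\chi\in S$. The holomorphic differentials on $\CC$ are spanned by the $z^iv^{j-r}dz/z$ with $\epsilon(\chi_{ij})=1$. They form the kernel of the semilinear Frobenius $\Fr$ on $\mathbb M/p$, and $p\mathbb M\subset\Fr\mathbb M$. So
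\begin{equation}\label{eq:Fr}
\Fr(e_\chi)=\alpha_\chi\,p^{\epsilon(\chi)}e_{\chi^p}\qquad\text{with }\alpha_\chi\in W^\times.
\end{equation}

\section{A quotient of a product of curves}\label{s:surface}

We return to general $h$. Let $\SS=\CC\times\CC$, with primes on the coordinates of the second factor. Let $g\in G$ act on $\SS$ by $(g,g^{-1})$, and put $\ZZ=\SS/G$. Setting $u=zz'$ and $y=vv'$ identifies $k(\ZZ)$ with $K(C)$, and then $x'=t/x$. The involution $\iota$ exchanges the two factors. The action of $G$ on $J(K)$ comes from its action on the second factor alone.

The action of $G$ on $\SS$ is free outside a finite set. So divisors on $\ZZ$ are the same as $G$-invariant divisors on $\SS$. The singularities of $\ZZ$ are tame cyclic quotient singularities. Let $\XX\to\ZZ$ be the minimal resolution. Over each geometric singular point lies a chain of rational curves, whose discriminant is the order of the stabilizer. The fibers of $x$ and $x'$ meet opposite ends of the chain. Hence each curve of the chain is defined over the residue field of the point.

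Since $\XX$ is dominated by a product of curves, it satisfies the Tate conjecture and $\Br(\XX)$ is finite. Since $C$ has a rational point, $\sha(J/K)\cong\Br(\XX)$. See \cite{U4} for these standard facts.

\begin{lemma}\label{lem:H1}
For every prime $\ell\ne p$, we have $H^1(\bar\XX,\Z/\ell\Z)=0$.
\end{lemma}

\begin{proof}
A $\Z/\ell\Z$-torsor on $\bar\XX$ is trivial on the exceptional chains, so it comes from $\bar\ZZ$. Let $B\in\CC(\bar k)$ be fixed by $\tau$. The maps from $\{B\}\times\CC$ and $\CC\times\{B\}$ to $\ZZ$ factor through $\CC/\langle\tau\rangle=\mathbb P^1$. By the K\"unneth formula, the torsor becomes trivial on $\bar\SS$. It is therefore given by a character of $G$ that is trivial on all stabilizers. Both $\sigma$ and $\tau$ have fixed points, so the character is trivial.
\end{proof}

A divisor on $\SS$ is a correspondence, so it defines an endomorphism of $A$. This gives a homomorphism from the divisor class group,
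\[
\Phi:\Cl(\ZZ)\longrightarrow\MM=\{\phi\in\End_k(A):\phi g=g^{-1}\phi\text{ for all }g\in G\}.
\]
Averaging over $G$ shows that its image contains $|G|\MM$. Let $\KK=\ker\Phi$, and let $\KK_0\subset\KK$ be generated by the reduced fibers of $x$ and $x'$. Pushing forward from $\SS$ shows that $|G|\KK\subset\KK_0$, so $[\KK:\KK_0]$ is finite.

Let $\mathsf f$ and $\mathsf f'$ be the classes of full fibers of $x$ and $x'$. Then $\mathsf f^2=\mathsf f'^2=0$ and $\mathsf f\cdot\mathsf f'=rd$. On the orthogonal complement of $\KK$, the intersection pairing is the negative of
\begin{equation}\label{eq:pairing}
\langle\phi,\phi'\rangle=|G|^{-1}\tr(\phi\phi'^\dagger\mid T),
\end{equation}
where $\dagger$ is the Rosati involution.

\begin{prop}\label{prop:Phi}
The map $\Phi$ induces an $R$-linear map $J(K)\to\MM$. Its kernel is $J(K)_\tor$, and its cokernel is killed by $|G|$. Moreover,
\[
|J(K)_\tor|=r^{2s}[\KK:\KK_0]
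\qquad\text{and}\qquad
[\KK_0:\Z\mathsf f+\Z\mathsf f']=\frac{(d\,r^sN)^2}{rd}.
\]
\end{prop}

\begin{proof}
Call the reduced fibers $x=0$, $x=\infty$, $x'=0$, $x'=\infty$ the \emph{boundary curves}. Their complement in $\ZZ$ is the normal affine surface $y^r=h(x)h(u^d/x)$, $xu\ne0$. On this surface the closed fibers of $u$ are principal, and they are integral because $\gcd(n,r)=1$. Hence
\begin{equation}\label{eq:Cl}
\Cl(\ZZ)/\langle\text{boundary curves}\rangle=\Pic(C\setminus\{O_0,O_\infty\})=J(K)/\langle O_0\rangle.
\end{equation}
We have $\dv x=r(O_0-O_\infty)$. The order of $O_0$ is exactly $r$, since otherwise $C\to\mathbb P^1$ would have a non-trivial subcover unramified over the roots of $h$.

Suppose a function on $\ZZ$ has divisor supported on fibers of $x$ and $x'$. On $\SS$ it is a product of functions on the two factors. By invariance, these are eigenfunctions for the same character. So the function has the form $u^iy^jf_1(x)f_2(x')$. It follows that $\KK_0/(\Z\mathsf f+\Z\mathsf f')$ is the quotient of
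\[
\bigl(\Z/d\oplus(\Z/r)^s\oplus\Z/N\bigr)^2
\]
by the subgroup of order $rd$ generated by $\dv u$ and $\dv y$. This gives the second formula. It also shows that $\KK_0$ modulo the boundary curves is $(\Z/r)^{2s}/\langle\dv y\rangle$, of order $r^{2s-1}$. Since $\MM$ is torsion-free, the other assertions follow from \eqref{eq:Cl}.
\end{proof}

\section{Torsion}\label{s:torsion}

Consider a $G$-invariant divisor class $E$ on $\bar\CC$ or $\bar\SS$. Lift $\sigma$ and $\tau$ to its line bundle, and let $\com(E)\in\mu_e$ be the commutator of the lifts. This is a homomorphism in $E$. Commuting lifts can be scaled to give an action of $G$. So, by Hilbert's Theorem~90, $\com(E)=1$ if and only if the class contains an invariant divisor.

A class $D\in\bar\KK$ pulls back to $E\times\CC+\CC\times E'$, where $E$ and $E'$ are invariant classes with $\com(E)\com(E')=1$. Define $\com_2(D)=\com(E')$. This vanishes on $\bar\KK_0$. Conversely, if $\com_2(D)=1$, we may take $E$ and $E'$ to be invariant divisors. Then $D$ differs from $E\times\CC+\CC\times E'$ by the divisor of an eigenfunction, that is, of $z^iv^j$ times an invariant function. Thus $\com_2$ embeds $\bar\KK/\bar\KK_0$ in $\mu_e$.

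To show that this embedding is onto, we adapt the element used in \cite[\S1.4]{B}. Write $\tilde\imath$ for the least non-negative residue of $i$ modulo $e$, and put
\[
\lambda_0=\sum_{0\le i<d,\ 0\le j<r,\ \tilde\jmath<\tilde\imath}\sigma^i\tau^j .
\]
Choose points $B_1,\dots,B_n$ of $\bar\CC$, one over each root of $h$, and let $E_0=\lambda_0\sum_aB_a$. Then $E_0=(r/e)\sum_{i,a}\tilde\imath\,\sigma^iB_a$. This divisor is fixed by $\tau$, and
\[
(\sigma-1)E_0=\dv\Bigl(v^{-r/e}\prod_a\bigl(z^{d/e}-z(B_a)^{d/e}\bigr)\Bigr).
\]
The automorphism $\tau$ multiplies this function by a primitive $e$-th root of unity. So $\com(E_0)$ has order $e$. The class of $\CC\times E_0-E_0\times\CC$ has trivial commutator, so it comes from $\bar\KK$. Hence $\bar\KK/\bar\KK_0\cong\mu_e$.

\begin{prop}\label{prop:torsion}
If $s=1$ and $c=dn$, then $\com_2:\KK/\KK_0\to\mu_e$ is an isomorphism and $|J(K)_\tor|=r^2e$. This applies when $h=1+x$.
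\end{prop}

\begin{proof}
Let $k_n$ be the extension of $k$ of degree $n$. The hypothesis implies that every singular point of $\ZZ$ is rational over $k_n$.

The preimage of $\bar\KK$ in $\Pic(\bar\XX)$ contains the free group generated by $\mathsf f$, $\mathsf f'$, and the exceptional curves. The computation in Proposition~\ref{prop:Phi}, carried out over $\bar k$, shows that the index is finite and prime to $p$. By Lemma~\ref{lem:H1}, the preimage is torsion-free. So it is fixed by $\mathrm{Gal}(\bar k/k_n)$, and so is $\bar\KK$.

Since $k$ is finite, $\KK$ is the group of Galois invariants in $\bar\KK$. The trace from $k_n$ to $k$ raises $\com_2$ to the $n$-th power, and $n$ is prime to $e$. So $\com_2$ maps $\KK$ onto $\mu_e$. Finally, $(\KK\cap\bar\KK_0)/\KK_0$ is killed by $n$, by taking traces. It is also killed by $r$, because $r\bar\KK_0\subset\KK_0$. So it is trivial.
\end{proof}

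\section{Discriminants}

Let $\TT$ be the kernel of $\Pic(\XX)\to\Cl(\ZZ)\to\MM$. Let $\varphi$ be the Frobenius on $H=H^2(\bar\XX,\Z_\ell(1))$. Let $\mathfrak e$ be $\det^*(1-\varphi)$ on the span of the geometric exceptional curves.

\begin{prop}\label{prop:disc}
$\Delta(\TT)=\mathfrak e\,\mathfrak d\,r^{c-d}\,\mathfrak t^{-2}$.
\end{prop}

\begin{proof}
Over a pair of points of the line with inertia groups $I$ and $I'$, the surface $\ZZ$ has $[G:II']$ geometric points, with stabilizer $I\cap I'$. The closed points with possibly non-trivial stabilizer are therefore as follows.
\[
\begin{array}{l|c|c}
(x,x')&\text{number}&\text{order of stabilizer}\\\hline
(0,0)&r&d\\
(\infty,\infty)&e&N\\
(\text{root},\text{root})&c&r\\
(0,\infty),\ (\infty,0)&2&d/e\\
(\text{root},\infty),\ (\infty,\text{root})&2s&r/e
\end{array}
\]
A closed point of degree $j$ with a chain of length $b$ contributes $j^b$ to $\mathfrak e$. It contributes $j^b$ times the order of the stabilizer to the discriminant of the group of exceptional divisors over $k$. That discriminant is thus
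\[
\mathfrak e\,d^rN^er^c(d/e)^2(r/e)^{2s}.
\]
By Proposition~\ref{prop:Phi}, $[\KK:\Z\mathsf f+\Z\mathsf f']=dN^2|J(K)_\tor|/r$. Hence $\Delta(\KK)=r^4N^{-4}|J(K)_\tor|^{-2}$. The product of these two discriminants is $\Delta(\TT)$, and it simplifies to the stated value.
\end{proof}

We also need the $\ell$-adic form of $\Phi$. Put
\[
M=\{\phi\in\End(T):\phi g=g^{-1}\phi\text{ for all }g\in G\}.
\]
Pulling back to a blow-up of $\SS$ and taking the middle K\"unneth component gives a map $\psi:H\to M$ compatible with $\Phi$. It carries $\varphi$ to conjugation by $\pi^{\pm1}$. Over $\Q_\ell$, its kernel is spanned by $\mathsf f$, $\mathsf f'$, and the exceptional curves. The orthogonal complement of the kernel maps isomorphically onto $M\otimes\Q_\ell$, and the cup product becomes the negative of \eqref{eq:pairing}.

\chapter{Generators of the Mordell--Weil group}

In this chapter, $h=1+x$, and $r$ and $d$ divide $m=Q+1$. We first locate a generator of $J(K)/V$ among the endomorphisms of $A$. We then find a divisor representing it.

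\section{The lattice of endomorphisms}

Let $F$ be the $Q$-power Frobenius of $\CC$ and of $A$. Since $Q\equiv-1\pmod N$, we have $Fg=g^{-1}F$. The graph $\Gamma_g\subset\SS$ of $gF$ is given by $z'=\zeta z^Q$ and $v'=\eta v^Q$. It is $G$-invariant, and on it $u=\zeta x^{m/d}$ and $y=\eta h(x)^{m/r}$. So it corresponds to $P_g$, and $\Phi(P_g)=gF$.

Put $\beta=\sum_g\beta_gg$. By orthogonality of characters,
\begin{equation}\label{eq:beta}
\sum_g\beta_g\equiv0\quad\text{and}\quad\chi(\beta)\equiv|G|\,p^{\nu-w(\chi)}\pmod Q\qquad(\chi\in S).
\end{equation}
Here we use that $\bar\chi=\chi^Q$ lies in the orbit of $\chi$. The next calculation follows the method of \cite{U3}.

\begin{lemma}\label{lem:lattice}
We have $\MM/\Lambda F\cong\bigoplus_oW_o/p^{w(o)}$. The element $\beta F/Q$ lies in $\MM$ and generates this quotient over $R$.
\end{lemma}

\begin{proof}
For $\ell\ne p$, the module $T$ is free of rank one over $\Lambda_\ell$ and $F$ is bijective on $T$. So $M=\Lambda_\ell F$, and $\MM/\Lambda F$ is a finite $p$-group.

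For $\lambda\in\Lambda\otimes\Q_p$, the element $\lambda F=F\bar\lambda$ lies in $\MM\otimes\Z_p$ if and only if it preserves $\mathbb M$. Since $\CC$ is defined over $\F_p$, we have $F^*\mathbb M=\Fr^\nu\mathbb M$. By \eqref{eq:Fr}, the condition is
\[
v_p(\chi(\bar\lambda))+\sum_{b=1}^\nu\epsilon(\chi^{p^{-b}})\ge0\qquad\text{for all }\chi\in S.
\]
The valuation is constant on orbits, so this says $v_p(\chi(\lambda))\ge-w(\chi)$. The lemma now follows from $\Lambda\otimes\Z_p=\bigoplus_oW_o$ and \eqref{eq:beta}.
\end{proof}

\section{A factorization}

Let $\LL=\bar k(\SS)$, $\LL_1=\LL^Q(x')$, and $\LL_2=\LL^Q(x)$. The functions $x,x'$ form a separating transcendence basis. So $1,x,\dots,x^{Q-1}$ is a basis of $\LL$ over $\LL_1$, and of $\LL_2$ over $\LL^Q$. Also $\LL_1=(F\times1)^*\LL$ and $\LL_2=\iota^*\LL_1$.

For $g=(\zeta,\eta)$, put
\[
\ell_g=\prod_{\xi:\ \zeta\xi^{m/d}=u}\bigl(y-\eta(1+\xi)^{m/r}\bigr)\in k[u,y].
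\]
Write $\ell_\beta=\prod_g\ell_g^{\beta_g}$ and $\Gamma_\beta=\sum_g\beta_g\Gamma_g$.

\begin{lemma}\label{lem:div}
On $\SS$ we have $\dv\ell_\beta\equiv\Gamma_\beta+\iota\Gamma_\beta\pmod Q$. The group $\Pic(\bar\SS)$ has no $p$-torsion.
\end{lemma}

\begin{proof}
The function $y:C\to\mathbb P^1$ has degree $2$, with involution $\iota$ and poles $O_0,O_\infty$. The polynomial $\ell_g$ is the characteristic polynomial of $y$ on $P_g$. So its divisor of zeros on $C$ is $y^*y_*P_g=P_g+\iota P_g$.

Since $\ell_g$ is monic in $y$, it vanishes on no fiber $u=u_0$ with $u_0\ne0,\infty$. Thus $\dv\ell_g-\Gamma_g-\iota\Gamma_g$ is supported over the boundary curves. This difference is independent of $g$: up to constants $G$ permutes the $\ell_g$, and it preserves each boundary curve. The first claim now follows from \eqref{eq:beta}.

Taking $g=1$ gives $F+F^\dagger=0$, so $F^2=-Q$. Hence multiplication by $Q$ on $A$ is purely inseparable, and $A(\bar k)[p]=0$. The second claim follows from
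\begin{equation}\label{eq:PicS}
\Pic(\bar\SS)\cong\Pic(\bar\CC)\oplus\Pic(\bar\CC)\oplus\End(\bar A),
\end{equation}
where the first two components are restrictions to a horizontal and a vertical curve.
\end{proof}

\begin{prop}\label{prop:factor}
There are $a_1\in\LL_1$ and $a_2\in\LL_2$ such that
\[
\ell_\beta=a_1a_2,\qquad\dv a_1\equiv\Gamma_\beta,\qquad\dv a_2\equiv\iota\Gamma_\beta\pmod Q.
\]
\end{prop}

\begin{proof}
Under \eqref{eq:PicS}, the first two components of $\Gamma_\beta$ have degrees $\sum\beta_g$ and $Q\sum\beta_g$, and the third is $\beta F$. All three components are divisible by $Q$, by \eqref{eq:beta}, the divisibility of $A(\bar k)$, and Lemma~\ref{lem:lattice}. So $\Gamma_\beta-QD=\dv a_1$ for some divisor $D$ and some $a_1\in\LL^\times$.

We claim that $a_1\in\LL_1$. The divisor $\Gamma_g$ is the pull-back by $F\times1$ of the graph of $g$. The divisor $QD$ is the pull-back by $F\times F$ of a Galois conjugate of $D$. Hence $\dv a_1=(F\times1)^*D_1$ for some divisor $D_1$. Pulling back further by $1\times F$ shows that $Q$ times a conjugate of $D_1$ is principal. By Lemma~\ref{lem:div}, $D_1$ is principal. This proves the claim.

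The divisor of $\ell_\beta/(a_1\cdot\iota^*a_1)$ is divisible by $Q$. Again because $\Pic(\bar\SS)$ has no $p$-torsion, this function is a $Q$-th power. So $a_2=\ell_\beta/a_1$ lies in $\LL_2$ and has the stated divisor modulo $Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gen}}

Put
\[
U=\frac u{x^{m/d}}=\frac{x'^{\,m/d}}{u^Q},\qquad
Y=\frac y{(1+x)^{m/r}}=\frac{(1+x')^{m/r}}{y^Q}.
\]
Both functions lie in $\LL_1$. The substitution $\xi=\omega x$ shows that $\ell_\beta=f(x,U,Y)$. So $a=f^\flat(x,U,Y)$ is the coefficient of $1$ when $\ell_\beta$ is written in the basis $1,x,\dots,x^{Q-1}$ of $\LL$ over $\LL_1$.

Write $a_2=\sum_{i=0}^{Q-1}c_i^Qx^i$ with $c_i\in\LL$. By Proposition~\ref{prop:factor}, $a=a_1c_0^Q$. Along a component of $z=0$, a non-zero term $c_i^Qx^i$ has order congruent to $di$ modulo $Q$. These residues are distinct, and the order of $a_2$ there is divisible by $Q$. So $c_0\ne0$. Thus $a\ne0$, and $\dv a\equiv\Gamma_\beta\pmod Q$ on $\SS$.

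The map $\SS\to\ZZ$ is \'etale in codimension one. So the congruence $\dv a\equiv\sum\beta_gP_g$ holds on $C\setminus\{O_0,O_\infty\}$. The places of $\LL$ over $O_0$ and $O_\infty$ are centered at points with $\{x,x'\}=\{0,\infty\}$. These points lie on no $\Gamma_g$, so near them $a$ is a unit times a $Q$-th power. The ramification indices are prime to $p$. Hence the orders of $a$ at $O_0$ and $O_\infty$ are divisible by $Q$. This proves (1).

Now $\Phi(P^*)=\beta F/Q$. By Lemma~\ref{lem:lattice}, the images of the $P_g$ and the conjugates of $P^*$ generate $\MM$. Since $F^2=-Q$ and $F^\dagger=-F$, we also have $\Phi(V)=\Lambda F$. This proves (3), and it proves (2) modulo torsion.

It remains to generate the torsion. By the proof of Proposition~\ref{prop:Phi}, $O_1$ generates the image of $\KK_0$ in $J(K)/\langle O_0\rangle$. For the element $\lambda_0$ of Section~\ref{s:torsion},
\[
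(1-\tau)\lambda_0=\sum_{g\in\langle\sigma,\tau^e\rangle}g\ -\sum_{g\in\langle\sigma\tau,\tau^e\rangle}g .
\]
Every $\chi\in S$ kills the right side, so $\lambda_0=0$ in $\Lambda$. Thus $\lambda_0\Gamma_1$ defines a class in $\KK$. Its restriction to $\{F^{-1}B_1\}\times\CC$ is $E_0$. By Proposition~\ref{prop:torsion}, it generates $\KK/\KK_0$. Therefore $O_0$, $O_1$, and $\lambda_0P_1$ generate $J(K)_\tor$. \qed

\chapter{A class number formula in higher degree}

In this chapter, $r$ and $d$ divide $Q+1$, $h\in\F_Q[x]$, and $k=\F_{Q^2}$. The special value of the zeta function of $\XX$ and the discriminant of $V$ both involve the eigenvalues of Frobenius on $A$. We show that these contributions cancel. A similar cancellation underlies Milne's formula for $\mathrm{Ext}^1$ of abelian varieties \cite{M1}.

\section{Ranks}

Let $F$ be the $Q$-power Frobenius of $A$. Then $Fg=g^{-1}F$, $\pi=F^2$, and $F^\dagger=Q\pi^{-1}F$. The divisor $P_g^{(j)}$ corresponds to the graph of $gF^j$, and $\iota$ induces $\dagger$. Hence $\Phi(V)=\mathcal AF$, where
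\[
\mathcal A=\sum_{j\ge0}\bigl(R\pi^j+R\,Q^{2j+1}\pi^{-j-1}\bigr)\subset\End(A)\otimes\Q .
\]

Let $m_{\chi,\alpha}\ge1$ be the multiplicities of the distinct eigenvalues $\alpha$ of $\pi$ on $T_\chi$. Multiplication by $F$ identifies $\MM\otimes\Q$ with the commutant of $G$ in $\End_k(A)\otimes\Q$. By Tate's theorem \cite{T1}, $\pi$ is semisimple and $\End_k(A)\otimes\Z_\ell$ is its commutant in $\End(T)$. So
\[
\rk J(K)=\sum_{\chi,\alpha}m_{\chi,\alpha}^2\ \ge\ \sum_\chi n_\chi\ \ge\ \sum_{\chi,\alpha}1=\rk V.
\]
Each inequality is an equality if and only if the following condition holds:
\begin{equation}\label{eq:sep}
\text{$\pi$ has distinct eigenvalues on each $T_\chi$.}
\end{equation}
Together with \eqref{eq:genus}, this proves Theorem~\ref{thm:cnf}(1).

\begin{prop}\label{prop:sep}
Under the hypotheses of Theorem~\ref{thm:cnf}\textup{(3)}, condition \eqref{eq:sep} holds, $s=1$, and $c=dn$.
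\end{prop}

\begin{proof}
Since $n$ is odd, $h$ remains irreducible over $k$. A product of two roots lies in $\F_{Q^n}^\times$, so it is a $(Q^n+1)$-th power in $\F_{Q^{2n}}$. As $d$ divides $Q^n+1$, the $dn^2$ geometric points of the scheme defining $c$ all have degree $n$. So $c=dn$.

Condition \eqref{eq:sep} is trivial for $n=1$. Suppose that $r$ is a prime power, and let $\mathfrak l$ be a prime of $\Z[\mu_N]$ dividing $r$. Given $\chi$ with $\chi(\tau)\ne1$, define $\chi'$ by $\chi'(\sigma)=\chi(\sigma)$ and $\chi'(\tau)=1$. Then $\chi(\Theta)\equiv\chi'(\Theta)\pmod{\mathfrak l}$.

The series $\chi'(\Theta)$ is the $L$-function of a Kummer character on $\mathbb G_m$, with the Euler factor at $h$ removed. The full $L$-function is $1$ if $\chi'\ne1$. It is $(1-Z)/(1-qZ)\equiv1\pmod{\mathfrak l}$ if $\chi'=1$. Hence
\[
\chi(\Theta)\equiv1-\zeta Z^n\pmod{\mathfrak l}
\]
for some root of unity $\zeta$. This polynomial is separable of degree $n$ modulo $\mathfrak l$, because $n$ is prime to $r$. Now apply \eqref{eq:Theta}.
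\end{proof}

\section{The discriminant of $V$}

Assume \eqref{eq:sep}. Put $L_\chi=\prod_{\alpha\ne\alpha'}(1-\alpha/\alpha')$, where $\alpha$ and $\alpha'$ run over the eigenvalues of $\pi$ on $T_\chi$. We use the pairing \eqref{eq:pairing}.

\begin{lemma}\label{lem:Rpi}
$\Delta(R[\pi]F)=r^{-d(n-1)}\,\mathfrak d^{-1}\prod_\chi Q^{n_\chi^2}L_\chi$.
\end{lemma}

\begin{proof}
By \eqref{eq:Theta}, the image of $\Theta$ in $R_1[[Z]]$ is a polynomial of degree at most $n$. So $\Xi(X)=X^n\Theta(1/X)\in R_1[X]$ is monic of degree $n$, and $\Xi(\pi)=0$. Write $\Xi(X)=(X-1)\Xi_1(X)+\Xi(1)$. Then $\Xi_1$ is monic of degree $n-1$, and $\Xi_1(\pi)$ kills $T_\chi$ for every special $\chi$. We get a surjection
\[
R_1^{\,n-1}\oplus\Lambda\longrightarrow R[\pi],\qquad
(\mu_0,\dots,\mu_{n-2},\mu)\longmapsto\sum_j\mu_j\pi^j+\mu\,\Xi_1(\pi).
\]
The two sides have the same rank, so it is an isomorphism.

Give $R_1$ the pairing $|G|^{-1}\sum_{\chi(\tau)\ne1}\chi(\lambda\bar\mu)$. The kernel of $R\to R_1$ has discriminant $r^d$ in the unimodular lattice $R$, so $\Delta(R_1)=r^{-d}$. Also $\Delta(\Lambda)=\mathfrak d^{-1}$.

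For $\lambda\in R[\pi]$, let $\lambda(\chi,\alpha)$ denote its eigenvalues. Then
\[
\langle\lambda F,\lambda F\rangle=Q\,|G|^{-1}\sum_{\chi,\alpha}|\lambda(\chi,\alpha)|^2.
\]
In these coordinates, the $\chi$-component of the isomorphism above has the Vandermonde determinant of the $\alpha$. Since $|\alpha|=Q$, its squared absolute value is $Q^{n_\chi(n_\chi-1)}L_\chi$. The factor $Q$ in the pairing contributes a further $Q^{n_\chi}$.
\end{proof}

\begin{lemma}\label{lem:index}
$[\mathcal A:R[\pi]]=\prod_\chi Q^{\lfloor n_\chi^2/4\rfloor}$.
\end{lemma}

\begin{proof}
Since $\pi^{-1}\in\Z[1/p][\pi]$, the index is a power of $p$. So we may tensor with $W$ and treat one character $\chi$ at a time.

Let $\{\ ,\ \}$ be the Weil pairing. The form $B(\xi,\xi')=\{F\xi,\xi'\}$ on $T_\chi$ is non-degenerate, and
\[
B(\pi\xi,\pi\xi')=Q^2B(\xi,\xi'),\qquad B(\xi',\xi)=B(-Q\pi^{-1}\xi,\xi').
\]
So the eigenvalues of $-\pi/Q$ on $T_\chi$ are stable under inversion, and their product is $1$. Put $l=\lfloor n_\chi/2\rfloor$. The characteristic polynomial of $\pi$ is then
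\[
(X+Q)^{n_\chi-2l}\,X^l\mu(X+Q^2/X),
\]
with $\mu\in W[X]$ monic of degree $l$.

Put $\varpi=\pi+Q^2\pi^{-1}$. The elements $\varpi^j$ and $\varpi^jQ\pi^{-1}$ are obtained from the elements $\pi^j$ and $Q^{2j+1}\pi^{-j-1}$ by an integral unitriangular substitution. If $n_\chi$ is even, then $\mu(\varpi)=0$. If $n_\chi$ is odd, then $\varpi$ and $Q\pi^{-1}$ multiply $\mu(\varpi)$ by $-2Q$ and $-1$. In both cases, the $\chi$-component of $\mathcal A\otimes W$ has the basis
\[
\pi^j\quad(0\le j<n_\chi-l),\qquad Q^{2j+1}\pi^{-j-1}\quad(0\le j<l).
\]
Its determinant with respect to $1,\pi,\dots,\pi^{n_\chi-1}$ is $\pm Q^{l^2}\det(\pi\mid T_\chi)^{-l}=\pm Q^{-l(n_\chi-l)}$. Finally, $l(n_\chi-l)=\lfloor n_\chi^2/4\rfloor$.
\end{proof}

The two lemmas give
\begin{equation}\label{eq:dV}
\Delta(\Phi V)=r^{-d(n-1)}\,\mathfrak d^{-1}\prod_\chi Q^{\lceil n_\chi^2/2\rceil}L_\chi .
\end{equation}

\section{Proof of Theorem~\ref{thm:cnf}}

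The singularities of $\ZZ$ are rational and $|G|$ is prime to $p$. So $H^i(\XX,\mathcal O)=H^i(\SS,\mathcal O)^G$. In particular, $H^1(\XX,\mathcal O)=0$.

By the Chevalley--Weil formula, the $\chi_{ij}$-eigenspace of $H^1(\CC,\mathcal O)$ has dimension $a_{ij}$. Hence $p_g=\dim H^2(\XX,\mathcal O)=\sum a_{ij}^2$. Since $a_{ij}+a_{-i,-j}=n_{\chi_{ij}}$, we get
\begin{equation}\label{eq:kappa}
2p_g-\sum_\chi\lceil n_\chi^2/2\rceil=\kappa .
\end{equation}

The Artin--Tate formula holds for every surface that satisfies the Tate conjecture \cite{T2,M2,U4}. For $\XX$ it reads
\[
|\Br(\XX)|\,\Delta(\Pic\XX)=q^{p_g}\det{}^*(1-\varphi\mid H\otimes\Q_\ell).
\]
Assume \eqref{eq:sep}. We have $M\otimes\overline\Q_\ell=\bigoplus_\chi\Hom(T_{\bar\chi},T_\chi)$, and $F$ identifies $T_{\bar\chi}$ with $T_\chi$ compatibly with $\pi$. So the right side is $Q^{2p_g}\,\mathfrak e\prod_\chi L_\chi$. On the left side,
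\[
\Delta(\Pic\XX)=\frac{\Delta(\TT)\,\Delta(\Phi V)}{[J(K):V]^2}.
\]
Substitute Proposition~\ref{prop:disc} and \eqref{eq:dV}. The factors $\mathfrak e$, $\mathfrak d$, and $L_\chi$ cancel, and \eqref{eq:kappa} gives part (2). Part (3) follows from Propositions~\ref{prop:sep} and \ref{prop:torsion}, which give $c=dn$ and $\mathfrak t=1$. \qed

\chapter{Structure of the Tate--Shafarevich group}

In this chapter, $h=1+x$, the integers $r$ and $d$ are arbitrary and prime to $p$, and $k$ contains $\mu_N$. We prove Theorem~\ref{thm:sha}. The order of the torsion subgroup was found in Proposition~\ref{prop:torsion}.

\section{Primes different from $p$}

Fix $\ell\ne p$; it may divide $rd$. By Lemma~\ref{lem:H1} and Poincar\'e duality, $H$ is a unimodular $\Z_\ell$-lattice and $H^3(\bar\XX,\Z_\ell)=0$. Since $\Br(\XX)$ is finite, the Kummer and Hochschild--Serre sequences give
\begin{equation}\label{eq:Br}
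\sha(J/K)[\ell^\infty]\cong H^3(\XX,\Z_\ell(1))_\tor\cong\bigl(H/(\varphi-1)H\bigr)_\tor .
\end{equation}

All exceptional curves are defined over $k$, so $\varphi$ acts trivially on $\ker\psi$. The Tate conjecture gives $H^\varphi=\Pic(\XX)\otimes\Z_\ell$. Hence $\ker\psi=\TT\otimes\Z_\ell$. Let $H_0$ be its orthogonal complement in $H$. Then $(\varphi-1)H\subset H_0$, the quotient $H/H_0$ is torsion-free, and $\psi$ is injective on $H_0$.

\begin{prop}\label{prop:psi}
We have $\psi(H)=M$ and $\psi(H_0)=\delta M$.
\end{prop}

\begin{proof}
Write $T=\Lambda_\ell\gamma$, and define $\phi_0(\lambda\gamma)=\bar\lambda\gamma$. Then $M=\Lambda_\ell\phi_0$. The automorphism $\phi_0\phi_0^\dagger$ commutes with $G$, so it is a unit of $\Lambda_\ell$. Hence the dual lattice of $M$ for \eqref{eq:pairing} is $\delta M$.

Since $H$ is unimodular, $\psi(H)$ and $\psi(H_0)$ are dual lattices. Therefore
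\[
\delta M\subset\psi(H_0)\subset\psi(H)\subset M.
\]
Again by unimodularity, the index of $\psi(H_0)$ in $\psi(H)$ is the $\ell$-part of $\Delta(\TT)$. Here $\mathfrak e=\mathfrak t=1$ and $c=d$, so $\Delta(\TT)=\mathfrak d$ by Proposition~\ref{prop:disc}. By \eqref{eq:dLambda}, the index $[M:\delta M]$ is also the $\ell$-part of $\mathfrak d$. So the two outer inclusions are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sha}, parts \textup{(1)} and \textup{(2)}]
Since $\pi=\theta$, the operator $\varphi$ acts on $M$ by the unit $(\theta/\bar\theta)^{\pm1}$. Proposition~\ref{prop:psi} gives
\[
(\theta-\bar\theta)M=\psi\bigl((\varphi-1)H\bigr)\subset\delta M.
\]
This holds for all $\ell\ne p$, and $\delta$ is a unit at $p$. So $\rho\in\Lambda$. By \eqref{eq:Br},
\[
\sha(J/K)[\ell^\infty]\cong\bigl(H_0/(\varphi-1)H\bigr)_\tor
\cong\bigl(\delta M/(\theta-\bar\theta)M\bigr)_\tor\cong(\Lambda_\ell/\rho\Lambda_\ell)_\tor .
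\]
This proves (2).

Lift an element of $M^\varphi$ to $\xi\in H$. Then $(\varphi-1)\xi\in H_0\cap\ker\psi=0$, so $\xi\in\Pic(\XX)\otimes\Z_\ell$. Hence $(J(K)/\tor)\otimes\Z_\ell\cong M^\varphi\cong\ker(\rho\mid\Lambda_\ell)$. In particular, the two modules in (1) have the same character. This suffices at $p$, because $R\otimes\Z_p$ is a product of discrete valuation rings.
\end{proof}

\section{The prime $p$}

Since $|G|$ is prime to $p$, restriction and corestriction identify $\Br(\XX)[p^\infty]$ with $\Br(\SS)[p^\infty]^G$. For a product of curves over a finite field, there is a functorial exact sequence
\[
0\to\End_D(\mathbb M)/p^a\to\End_D(\mathbb M/p^a)\to\Br(\SS)[p^a]\to0.
\]
Here $\End_D$ denotes the $W$-linear maps commuting with Frobenius and Verschiebung. See \cite[\S5]{U3} with its errata, and \cite{U5}.

The $G$-invariant maps have the form $\phi(e_\chi)=c_\chi e_{\bar\chi}$. Fix an orbit $o$ of size $l$ and $\chi\in o$, and write $c_j=c_{\chi^{p^j}}$ for $j\in\Z/l\Z$. We have $\epsilon(\bar\chi)=1-\epsilon(\chi)$. By \eqref{eq:Fr}, commuting with Frobenius and commuting with Verschiebung give the same equations $\partial c=0$, where
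\[
\partial:W^l\to W^l,\qquad(\partial c)_j=p^{1-\epsilon_j}\,\alpha_j\Fr(c_j)-p^{\epsilon_j}c_{j+1},
\]
the $\alpha_j$ are units, and $\Fr$ also denotes the Frobenius of $W$. By the snake lemma, the orbit $o$ contributes $(\operatorname{coker}\partial)[p^a]$ to $\sha(J/K)[p^a]$. So it remains to compute the torsion of $\operatorname{coker}\partial$. The elimination below is a cyclic form of the one in \cite[\S2]{U3}.

\begin{proof}[Proof of Theorem~\ref{thm:sha}, part \textup{(3)}]
Arrange the $l$ variables and the $l$ equations alternately around a circle. Each variable occurs only in the two adjacent equations. Each coefficient is a power of $p$ times a semilinear bijection of $W$. The exponents, read around the circle, form the cyclic sequence of the Introduction.

Suppose there are at least two variables, and take a coefficient of smallest exponent $b_1$ as pivot. One row operation and one column operation split off a summand $W/p^{b_1}$ of the cokernel. What remains is a system of the same shape with one variable fewer. The exponent of its new coefficient is the sum of the two neighboring exponents minus $b_1$. After $l-1$ steps,
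\[
\operatorname{coker}\partial\cong W/p^{b_1}\oplus\dots\oplus W/p^{b_{l-1}}\oplus\operatorname{coker}\bigl(p^b\Psi_1-p^{b'}\Psi_2\bigr),
\]
where $\Psi_1$ and $\Psi_2$ are semilinear bijections of $W$. If $b<b'$, the last cokernel is $W/p^b$.

Suppose $b=b'$, and put $\Psi=\Psi_1^{-1}\Psi_2$. Each elimination substituted one equation into the next. So $\Psi^{\pm1}$ is the map obtained by following the recursion $c_j\mapsto c_{j+1}$ once around the circle. That recursion is conjugation by $\Fr$. Thus $\Psi^{\pm1}$ is $\Fr^l$-semilinear, and in particular $W_o$-linear.

Put $n'=[k:\F_{p^l}]$. Then $\Psi^{\pm n'}$ is conjugation by the $q$-power Frobenius. So $\Psi^{n'}$ is the scalar
\[
\lambda=\bigl(\chi(\theta)/\chi(\bar\theta)\bigr)^{\pm1}=\bigl(\chi(\theta)^2/q\bigr)^{\pm1},
\]
which is therefore a unit of $W_o$.

By the linear independence of field automorphisms, $1,\Psi,\dots,\Psi^{n'-1}$ are linearly independent modulo $p$. So $\Psi$ has a cyclic vector on the $n'$-dimensional $\F_{p^l}$-space $k$. By Nakayama's lemma, $W\cong W_o[X]/(X^{n'}-\lambda)$, with $X$ acting as $\Psi$. The elementary divisors of $1-\Psi$ are thus $1,\dots,1,1-\lambda$. Hence the torsion subgroup of $W/p^b(1-\Psi)W$ is $X_o$. Summing over the orbits completes the proof.
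\end{proof}

\end{document}
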